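\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mF}{\mathbb F}
\newcommand{\mE}{\mathbb E}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{On the weight distribution of Reed--Muller codes of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a random polynomial of degree $\le d$ on $\mF_2^m$, with $d\ge3$ fixed, and let $N=2^m$. For every fixed $\epsilon\in(0,1]$ we show that $P$ has bias $\ge\epsilon$ with probability $2^{-H}N^{O(1)}$, where $H$ is the number of integers in $[0,\epsilon N)$ with at most $d$ ones in binary. This determines the cumulative weight distribution and the list-decoding size of the Reed--Muller code of order $d$, at every fixed relative distance, up to a factor polynomial in the block length. We extend the result to biases as small as $N^{-c(d)}$. For $d=3$ we obtain an explicit asymptotic formula in this range.
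\end{abstract}

\maketitle

\section{Introduction}

Let $V=\mF_2^m$ and $N=2^m$. The Reed--Muller code $R_d(V)$ is the space of functions $V\to\mF_2$ given by polynomials of degree $\le d$. Its dimension is $D(m,d)=\sum_{i=0}^d\binom mi$. For $\phi:V\to\mF_2$ we put $\bias(\phi)=\mE_{x}(-1)^{\phi(x)}$. With $P$ uniform in $R_d(V)$, we define
\[
p_d(m,\epsilon)=\Pr[\bias(P)\ge\epsilon],\qquad
p^*_d(m,\epsilon)=\max_{F:V\to\mF_2}\Pr[\bias(P+F)\ge\epsilon].
\]
Put $\delta=(1-\epsilon)/2$. Then $2^{D(m,d)}p_d(m,\epsilon)$ is the number of codewords of relative weight $\le\delta$, and $2^{D(m,d)}p^*_d(m,\epsilon)$ is the list-decoding size at radius $\delta$.

The weight distribution is known for $d\le2$ \cite{SB}. Finding it for $d\ge 3$ is an old problem, see \cite[Chapter 15]{MS} and the survey \cite{ASY}. Exact formulas are known for weights below twice the minimum distance \cite{KT}, and below $2.5$ times the minimum distance \cite{KTA}. There are also computations for small $m$, such as \cite{KGP}. For general weights, Kaufman, Lovett and Porat \cite{KLP} found the order of magnitude of the exponent.

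\begin{claim}[\cite{KLP}]\label{klp}
Fix $1\le\ell<d$ and $2^{-\ell-1}\le\delta<2^{-\ell}$. The number of codewords of relative weight $\le\delta$ and the list-decoding size at radius $\delta$ are both $2^{\Theta(m^{d-\ell})}$.
\end{claim}

For small bias, Ben-Eliezer, Hod and Lovett \cite{BHL} proved that $p_d(m,2^{-c_1m/d})\le2^{-c_2D(m,d)}$ for some constants $c_1,c_2>0$. These estimates were improved for growing $d$ in \cite{ASW,SS}, and the second was extended to odd characteristic in \cite{BGY}. For fixed $d$, all of them leave a constant factor in the exponent undetermined.

We determine the exponent up to an additive error $O(m)$. For real $t\ge0$, let $H_d(t)$ be the number of integers $0\le i<t$ with at most $d$ ones in their binary expansion. We begin with the case of constant bias.

\begin{theorem}\label{const}
For any $d\ge1$ and $0<\epsilon\le1$ there is $C=C(d,\epsilon)$ such that for all $m\ge1$
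\[
N^{-1}\,2^{-H_d(\epsilon N)}\le p_d(m,\epsilon)\le p_d^*(m,\epsilon)\le N^{C}\,2^{-H_d(\epsilon N)}.
\]
\end{theorem}

\begin{remark}
If $\epsilon=2^{-a_1}+2^{-a_2}+\cdots$ with $a_1<a_2<\cdots$, then for large $m$
\[
H_d(\epsilon N)=D(m-a_1,d)+D(m-a_2,d-1)+D(m-a_3,d-2)+\cdots.
\]
So the logarithm of each quantity in Claim \ref{klp} is, up to $O(m)$, an explicit polynomial in $m$.
\end{remark}

In the general case the bias may decay exponentially in $m$. We write it as $\theta2^{-a}$, where $a\ge 0$ is an integer and $1/2<\theta\le1$.

\begin{theorem}\label{main}
For any $d\ge3$ there is $c=c(d)>0$ with the following property. Fix $1/2<\theta\le1$. Uniformly for $0\le a\le cm$, both $p_d(m,\theta2^{-a})$ and $p^*_d(m,\theta2^{-a})$ are equal to
\[
2^{\,a(m-a)-H_d(\theta2^{m-a})+O_{d,\theta}(m)}.
\]
\end{theorem}

For most $\theta$ there is an asymptotic formula. Call $\theta$ \emph{$d$-generic} if it is not in the closure of the set of biases of polynomials of degree $\le d$, in any number of variables. Lovett \cite{L} proved that every number which is not a dyadic rational is $d$-generic. Let
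\[
G(m,a)=2^a\prod_{i=0}^{a-1}\frac{2^{m-i}-1}{2^{a-i}-1}
\]
be the number of affine subspaces of $V$ of codimension $a$.

\begin{theorem}\label{asym}
Let $d\ge3$ and let $1/2<\theta<1$ be $d$-generic. Uniformly for $0\le a\le c(d)m$,
\[
p_d(m,\theta2^{-a})=\bigl(1+O_{d,\theta}(N^{-1/2})\bigr)\,G(m,a)\,p_d(m-a,\theta).
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item For $d=3$, a bias above $1/2$ means a weight below twice the minimum distance. By \cite{KT}, every $\theta\in(1/2,1)$ not of the form $1/2+2^{-i}$ is $3$-generic, and $p_3(m-a,\theta)$ is given by an explicit finite sum. So Theorem \ref{asym} is an explicit asymptotic formula for the third order code.
\item For any $d\ge3$ and $1-2^{1-d}<\theta<1$, the last factor in Theorem \ref{asym} is $2^{-D(m-a,d)}$.
\item Theorem \ref{main} gives the exact large deviation rate in the setting of \cite{BHL}. For $0<\alpha<c(d)$,
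\[
\log_2p_d(m,2^{-\alpha m})=-(1-\alpha)^d\,m^d/d!+O(m^{d-1}).
\]
This formula is false for $\alpha$ close to $1/2$, see Remark \ref{fail}.
\item We do not determine the rate for $c(d)<\alpha<1/2$, nor the best power of $N$ in Theorem \ref{const}.
\end{enumerate}
\end{remark}

The proofs go as follows. The main step is Proposition \ref{cont}. It says that a polynomial of bias $\ge2^{-k}$ receives its bias from an affine subspace on which it can be described by $O(k^2m^{d-2})$ bits. By comparison, one more dimension of this subspace imposes about $m^{d-1}$ conditions on the polynomial. We apply this to derivatives, and find that few polynomials have small weight on \emph{every} affine subspace of bounded codimension. A regularity lemma splits $V$ into cosets, most of which are of this kind. Wei's theorem on generalized Hamming weights then adds up the costs of the cosets, which gives Theorem \ref{const}. For the other two theorems we iterate Proposition \ref{cont} until we reach a subspace on which the bias exceeds $1/2$.

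\section{Definitions}

Logarithms are to base $2$. A \emph{flat} is a nonempty affine subspace. For $e<0$ we put $R_e=\{0\}$, $D(n,e)=0$ and $H_e=0$.

\begin{definition}
Let $E\subset V$ be a flat and $\phi:V\to\mF_2$.
\begin{enumerate}
\item We write $S_E(\phi)=\sum_{x\in E}(-1)^{\phi(x)}$, $\bias_E(\phi)=S_E(\phi)/|E|$ and $\wt_E(\phi)=(1-\bias_E(\phi))/2$.
\item $R_e(E)$ is the space of polynomial functions of degree $\le e$ on $E$.
\item For $Z\subset V$, $\rk_e(Z)$ is the dimension of the restriction of $R_e(V)$ to $Z$.
\item We write $\Delta_y\phi(x)=\phi(x+y)+\phi(x)$. For $P\in R_d(V)$ we put $\tilde P(y_1,\dots,y_d)=\Delta_{y_1}\cdots\Delta_{y_d}P$. This is a $d$-linear form on $V$.
\item The \emph{analytic rank} of a $d$-linear form $T$ is $ar(T)=-\log\mE_{y\in V^d}(-1)^{T(y)}$.
\item The \emph{partition rank} $pr(T)$ is the least number of summands in an expression of $T$ as a sum of products $A((y_i)_{i\in I})B((y_i)_{i\notin I})$, with $A,B$ multilinear and $\emptyset\neq I\subsetneq\{1,\dots,d\}$.
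\end{enumerate}
\end{definition}

\begin{remark}\label{basic}
We use the following standard facts.
\begin{enumerate}
\item Restriction $R_e(V)\to R_e(E)$ is onto. A nonzero $Q\in R_e(E)$ has $\wt_E(Q)\ge2^{-e}$.
\item Let $P\in R_d(V)$ and let $W$ be a linear subspace. For each coset $E$ of $W$, the form $\tilde P|_{W^d}$ determines $P|_E$ modulo $R_{d-1}(E)$.
\item For $P\in R_d(V)$ we have $|\bias(P)|^{2^d}\le 2^{-ar(\tilde P)}$, by $d$ applications of the Cauchy--Schwarz inequality.
\item $2^{a(m-a)}\le G(m,a)\le 4N\cdot2^{a(m-a)}$. There are at most $2^{(m+1)a}$ flats of codimension $\le a$.
\end{enumerate}
\end{remark}

\begin{claim}\label{left}
For any $d$ and $0<\epsilon\le1$ there is $0<\epsilon'<\epsilon$ such that $H_d(\epsilon'2^m)=H_d(\epsilon2^m)$ for all large $m$.
\end{claim}

\begin{proof}
Take the non-terminating binary expansion $\epsilon=\sum_{i\ge1}2^{-a_i}$, and let $\epsilon'$ be the sum of its first $d+1$ terms. Then $\epsilon'<\epsilon\le\epsilon'+2^{-a_{d+1}}$. For $m\ge a_{d+1}$, every integer in $[\epsilon'2^m,\epsilon2^m)$ has at least $d+1$ ones.
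\end{proof}

\section{Results from additive combinatorics and coding theory}

We quote three theorems. The first is due to Chen and Ye.

\begin{theorem}[{\cite[Theorem 1.1]{CY}}]\label{prar}
For every $d\ge2$ there is $C_d$ such that $pr(T)\le C_d\,ar(T)$ for all $d$-linear forms $T$ over $\mF_2$.
\end{theorem}

The linearity of this bound matters only in Section \ref{small}. For Theorem \ref{const} any bound on $pr(T)$ in terms of $d$ and $ar(T)$ is enough, such as those of \cite{J,M}.

The second is Wei's computation of the generalized Hamming weights of Reed--Muller codes, stated in terms of ranks. See also \cite{KS}.

\begin{theorem}[\cite{W}]\label{wei}
For every $Z\subset V$ we have $\rk_d(Z)\ge H_d(|Z|)$.
\end{theorem}

The third is Green's regularity lemma. We call $\phi$ \emph{$\tau$-uniform} on a flat $E$ if $|\bias_E(\phi+\lambda)|\le\tau$ for all nonconstant affine functions $\lambda$ on $E$. Expanding the indicator of a flat $E'\subset E$ of codimension $\le K$ in characters, we then get
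\begin{equation}\label{unif}
|\bias_{E'}(\phi)-\bias_E(\phi)|\le2^K\tau.
\end{equation}

\begin{theorem}[\cite{G}]\label{reg}
For every $\tau>0$ there is $k(\tau)$ with the following property. For any $\phi:V\to\mF_2$ there is a subspace $W$ of codimension $\le k(\tau)$ such that $\phi$ is $\tau$-uniform on all but a fraction $\tau$ of the cosets of $W$.
\end{theorem}

We use Theorem \ref{wei} in the following form.

\begin{claim}\label{add}
Let $V=U\oplus W$ and let $u_1,\dots,u_{|U|}$ be an ordering of $U$. Let $r_j$ be the least degree of a polynomial on $U$ which vanishes at $u_1,\dots,u_{j-1}$ but not at $u_j$. For any integers $|W|\ge s_1\ge s_2\ge\dots\ge s_{|U|}\ge0$ there is a set $Z\subset V$ of size $\sum_js_j$ with
\[
H_d\Bigl(\sum_js_j\Bigr)\le\rk_d(Z)\le\sum_jH_{d-r_j}(s_j).
\]
\end{claim}

\begin{proof}
Choose coordinates on $W$ and identify its points with the integers in $[0,|W|)$ by binary expansion. For such an integer $i$, let $|i|$ be its number of ones, and let $w^i$ be the product of the corresponding coordinates. Then $w^i(x)=0$ for $x<i$.

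Put $Z=\{(u_j,x):x<s_j\}$. The first inequality is Theorem \ref{wei}. Any $P\in R_d(V)$ is $\sum_iw^iP_i$ with $P_i\in R_{d-|i|}(U)$. Its restriction to $Z$ is determined by the restrictions of the $P_i$ to the sets $U_i=\{u_j:s_j>i\}$. Each $U_i$ is an initial segment of the ordering, so $\rk_e(U_i)=\#\{j:s_j>i,\ r_j\le e\}$. Therefore
\[
\rk_d(Z)\le\#\{(i,j):i<s_j,\ |i|+r_j\le d\}=\sum_jH_{d-r_j}(s_j).\qedhere
\]
\end{proof}

A biased polynomial is determined by a few of its derivatives. This idea is from \cite{KLP}, which builds on \cite{BV}. We prove the version that we need.

\begin{claim}\label{der}
Let $E=\mF_2^n$, $F:E\to\mF_2$, $e,k\ge1$ and $t=2k+e+2$. To each $Q\in R_e(E)$ with $\bias(Q+F)\ge2^{-k}$ one can assign $y_1,\dots,y_t\in E$ so that the map
\[
Q\mapsto(y_1,\dots,y_t,\Delta_{y_1}Q,\dots,\Delta_{y_t}Q)
\]
is injective. In particular there are at most $2^{t(n+D(n,e-1))}$ such $Q$.
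\end{claim}

\begin{proof}
Choose $x,y_1,\dots,y_t$ independently at random and let $Y$ be the span of the $y_i$. The $2^t$ points $x+\sum\omega_iy_i$, $\omega\in\mF_2^t$, are uniform and pairwise independent. By Chebyshev's inequality,
\[
\Pr[\bias_{x+Y}(Q+F)\le0]\le2^{2k-t}=2^{-e-2}.
\]
Assign to $Q$ a tuple for which $Q+F$ has positive bias on all but a fraction $2^{-e-2}$ of the cosets of $Y$.

If $Q$ and $Q'$ have the same image, then $Q+Q'$ is constant on each coset of $Y$. The constant is $0$ whenever both biases on the coset are positive. So $\wt(Q+Q')\le2^{-e-1}$, and hence $Q=Q'$.
\end{proof}

\section{The case of constant bias}

This section contains the proof of Theorem \ref{const}. The first proposition is uniform in the bias, and we use it again in the next section.

\begin{proposition}\label{cont}
For any $d\ge3$ there is $B=B(d)\ge1$ with the following property. For any integers $m,k\ge1$ and any $F:V\to\mF_2$ there is a family of at most $2^{Bk^2m^{d-2}}$ pairs $(E,Q)$, with $E$ a flat and $Q\in R_d(E)$, such that every $P\in R_d(V)$ with $\bias(P+F)\ge2^{-k}$ satisfies, for one of these pairs:
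\begin{enumerate}
\item $P|_E=Q$;
\item $V\setminus E$ is a disjoint union of flats of codimension $\le Bk$, on each of which $P+F$ has bias $<2^{-k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the set of $P\in R_d(V)$ with $\bias(P+F)\ge2^{-k}$. For $P\in\mathcal L$ we construct a pair and describe it by $O(k^2m^{d-2})$ bits. Implied constants depend only on $d$.

\smallskip
\emph{Step 1: removing $F$.} We use the argument of the Johnson bound. Fix a maximal set $\{P_1,\dots,P_J\}\subset\mathcal L$ with $\bias(P_i+P_j)<2^{-2k-1}$ for $i\ne j$. By Cauchy--Schwarz,
\[
2^{-2k}J^2\le\mE_x\Bigl(\sum_i(-1)^{P_i(x)}\Bigr)^2\le J+2^{-2k-1}J^2,
\]
so $J\le2^{2k+1}$. By maximality there is $i$ with $\bias(P+P_i)\ge2^{-2k-1}$. We record $i$.

\smallskip
\emph{Step 2: the terms of degree $d$.} By Remark \ref{basic}(3) and Theorem \ref{prar}, the form $T=\tilde P+\tilde P_i$ is a sum of $O(k)$ products as in the definition of partition rank. Let $W\subset V$ be the common kernel of all the factors which are linear forms in a single argument. It has codimension $O(k)$, and we record it with $O(km)$ bits.

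The products with such a factor vanish on $W^d$. In every other product both factors have at most $d-2$ arguments, and we record all these products with $O(km^{d-2})$ bits. The data so far determine $\tilde P|_{W^d}$. By Remark \ref{basic}(2), they determine $P$ on every coset of $W$ modulo polynomials of degree $\le d-1$.

\smallskip
\emph{Step 3: the flat $E$.} Call a coset of $W$ \emph{heavy} if $P+F$ has bias $\ge2^{-k}$ on it. By averaging there is a heavy coset. Let $E$ be the affine span of all the heavy cosets. Then (2) holds if $B$ is large enough.

Choose heavy cosets $v_0+W,\dots,v_r+W$ which form an affine basis of $E/W$. Here $r=O(k)$ and $r\le m$. We record the $v_j$ with $O(km)$ bits.

\smallskip
\emph{Step 4: the restriction to $E$.} On $v_j+W$ the function $P+F$ is the sum of a known function and a polynomial of degree $\le d-1$, and its bias is $\ge2^{-k}$. By Claim \ref{der} with $e=d-1$, we can specify $P|_{v_j+W}$ with $O(km^{d-2})$ bits. For all $j$ together this takes $O(k^2m^{d-2})$ bits.

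Finally, for $z\in\mF_2^r$ and $w\in W$ write
\[
P\Bigl(v_0+\sum_{j=1}^rz_j(v_j+v_0)+w\Bigr)=\sum_{I\subset\{1,\dots,r\}}Q_I(w)\prod_{j\in I}z_j,\qquad Q_I\in R_{d-|I|}(W).
\]
The restrictions already recorded determine $Q_I$ for $|I|\le1$. We record the remaining $Q_I$ in full, with at most
\[
\sum_{j=2}^d\binom rjD(m,d-j)=O(r^2m^{d-2})
\]
bits. This determines $E$ and $Q=P|_E$.
\end{proof}

Fix $d$ and an integer $L\ge1$. Put $\eta=2^{-L-1}$, and choose an integer $K\ge1$ with $K\ge B(e)L$ for all $3\le e\le d$.

\begin{definition}
Let $1\le\ell\le L$. A function $\phi$ on a flat $E$ is \emph{$\ell$-sparse} if $\wt_{E'}(\phi)\le2^{-\ell}-\eta$ for every flat $E'\subset E$ of codimension $\le K$.
\end{definition}

\begin{proposition}\label{sparse}
Let $0\le e\le d$ and $1\le\ell\le L$. Let $E$ be a flat of dimension $n\ge L$ and let $F:E\to\mF_2$. For $Q$ uniform in $R_e(E)$,
\[
\Pr[Q+F\text{ is $\ell$-sparse}]\le2^{-H_e((1-2^{-\ell})2^n)+O_{d,L}(n)}.
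\]
\end{proposition}

\begin{proof}
We may assume $E=\mF_2^n$. Let $M(e,\ell)$ be the maximum over $F$ of the number of $Q\in R_e(E)$ with $Q+F$ $\ell$-sparse. We first show that
\begin{equation}\label{few}
\log M(e,\ell)=O_{d,L}\bigl(n^{\max(e-\ell-1,\,1)}\bigr).
\end{equation}
For $e\le1$ this is trivial, so let $e\ge2$. We use induction on $\ell$. Note that a sparse function has bias $\ge2\eta=2^{-L}$ on every flat of codimension $\le K$.

Let $\ell=1$. For $e=2$ the bound follows from Claim \ref{der}. For $e\ge3$ apply Proposition \ref{cont} in degree $e$ with $k=L$. If $Q+F$ is sparse, none of the flats in part (2) can occur. So the flat of the pair is the whole space, and the pair determines $Q$. This gives $\log M(e,1)=O(n^{e-2})$.

Let $\ell\ge2$. For any $\phi$, $y$ and flat $E'$ we have
\[
\wt_{E'}(\Delta_y\phi)\le\wt_{E'}(\phi)+\wt_{E'+y}(\phi).
\]
So if $Q+F$ is $\ell$-sparse, then $\Delta_yQ+\Delta_yF$ is $(\ell-1)$-sparse for every $y$. The injection of Claim \ref{der} gives
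\[
M(e,\ell)\le\bigl(2^nM(e-1,\ell-1)\bigr)^{2L+e+2},
\]
and \eqref{few} follows.

The integers in $[(1-2^{-\ell})2^n,2^n)$ are those whose top $\ell$ digits are ones. Hence
\[
D(n,e)-H_e((1-2^{-\ell})2^n)=D(n-\ell,e-\ell).
\]
So it remains to check that $\log M(e,\ell)\le D(n-\ell,e-\ell)+O(n)$. If $e-\ell\le2$, the left side is $O(n)$ by \eqref{few}. Otherwise it is $O(n^{e-\ell-1})$, while $D(n-\ell,e-\ell)$ has order $n^{e-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
\emph{Lower bound.} Let $s=\lceil\epsilon N\rceil$. Claim \ref{add} with $U=0$ gives a set $Z$ of size $s$ with $\rk_d(Z)=H_d(s)=H_d(\epsilon N)$. So $P$ vanishes on $Z$ with probability $2^{-H_d(\epsilon N)}$. Condition on this event. Each value $P(x)$ is then either always zero or uniform, so $S_V(P)$ has mean $\ge s$. Since $S_V(P)$ is an integer which is at most $N$, it is $\ge s$ with conditional probability at least $1/N$.

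\smallskip
\emph{Upper bound.} We may assume that $m$ is large. Take $\epsilon'$ from Claim \ref{left} and choose $L$ so that $4\eta\le\epsilon-\epsilon'$. Put $\tau=2^{-K}\eta$. Implied constants now depend on $d$ and $\epsilon$.

Fix $F$ and suppose that $\bias(P+F)\ge\epsilon$. Let $W$ be given by Theorem \ref{reg} for $P+F$. For a coset $E$ of $W$, let $\ell(E)$ be the largest $\ell\le L$ such that $P+F$ is $\ell$-sparse on $E$, and let $\ell(E)=0$ if there is none. Put $s(E)=(1-2^{-\ell(E)})|W|$.

If $P+F$ is $\tau$-uniform on $E$, then
\[
\bias_E(P+F)\le1-2^{-\ell(E)}+3\eta.
\]
For $\ell(E)=L$ this holds because the right side exceeds $1$. For $\ell(E)<L$ the function is not $(\ell(E)+1)$-sparse on $E$. It then has bias $<1-2^{-\ell(E)}+2\eta$ on some flat of codimension $\le K$ in $E$, and we apply \eqref{unif}. Averaging over all cosets, we obtain
\begin{equation}\label{mass}
\sum_Es(E)\ge(\epsilon-3\eta-\tau)N\ge\epsilon'N.
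\end{equation}

There are $2^{O(m)}$ possibilities for $W$ and the function $\ell(\cdot)$. Fix one which satisfies \eqref{mass}. It is enough to bound the probability that $P+F$ is $\ell(E)$-sparse on every coset $E$ with $\ell(E)\ge1$.

Write $V=U\oplus W$ and order the cosets $E_j=u_j+W$ so that $s_j=s(E_j)$ is non-increasing. Let $r_j$ be as in Claim \ref{add}. Let $\pi_j$ be a corresponding polynomial of degree $r_j$ on $U$, regarded as a function on $V$. We expose $P$ on $E_1,E_2,\dots$ in turn.

Suppose $r_j\le d$. Adding $\pi_jQ$ to $P$, with $Q$ independent and uniform in $R_{d-r_j}(V)$, preserves the distribution of $P$ and its values on $E_1,\dots,E_{j-1}$. On $E_j$ it adds a uniform element of $R_{d-r_j}(E_j)$. By Proposition \ref{sparse}, whatever the values on the earlier cosets, the condition on $E_j$ holds with conditional probability at most
\[
2^{-H_{d-r_j}(s_j)+O(m)}.
\]
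This bound is trivially true if $r_j>d$ or $\ell(E_j)=0$. We multiply these $O(1)$ bounds. By Claim \ref{add} and \eqref{mass},
\[
\sum_jH_{d-r_j}(s_j)\ge H_d(\epsilon'N)=H_d(\epsilon N),
\]
which completes the proof.
\end{proof}

\section{Exponentially small bias}\label{small}

Let $d\ge3$ and $B=B(d)$. Choose $\kappa=\kappa(d)>0$ such that $D(n,d-1)\ge\kappa m^{d-1}$ whenever $n\ge m/2$, and put
\[
c=\min\bigl(1/4,\ \kappa/(100B)\bigr).
\]
In this section $1/2<\theta\le1$ and $0<\gamma<\theta-1/2$ are fixed, $m$ is large in terms of $d,\theta,\gamma$, and $0\le a\le cm$. Since $d\ge3$, there are at most $2^{2cm^{d-1}}$ flats of codimension $\le a$.

We first show that the bias almost always comes from a flat of codimension exactly $a$.

\begin{proposition}\label{conc}
Let $F:V\to\mF_2$. Consider the event that $\bias(P+F)\ge\theta2^{-a}$, while $\bias_E(P+F)<\theta-\gamma$ for all flats $E$ of codimension $a$. Its probability is at most $2^{-D(m-a,d)-cm^{d-1}}$.
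\end{proposition}

\begin{proof}
Let $P$ belong to this event, and put $n=m-a$. Take the least $j\ge0$ for which there is a flat $E$ of dimension $n+j$ with
\begin{equation}\label{inv}
S_E(P+F)\ge(\theta-\gamma2^{-j})2^n.
\end{equation}
The flat $V$ shows that $j\le a$, and the definition of the event shows that $j\ge1$.

Put $k=2j+k_0$, where $k_0=\lceil\log(1/\gamma)\rceil$. Then $\bias_E(P+F)\ge2^{-j-1}\ge2^{-k}$. Apply Proposition \ref{cont} on $E$, and let $(E',Q)$ be a pair for $P|_E$. The sum of $(-1)^{P+F}$ over $E\setminus E'$ is at most $2^{-k}|E|\le\gamma2^{-j}2^n$. Hence
\[
S_{E'}(P+F)\ge(\theta-\gamma2^{1-j})2^n>2^{n-1}.
\]
So $\dim E'=n+j'$ with $j'\ge0$. If $j'<j$, then $E'$ satisfies \eqref{inv} with $j'$ in place of $j$, contrary to the choice of $j$. Therefore $E'=E$.

Thus, given $j$ and $E$, the restriction $P|_E$ belongs to a fixed set of size at most $2^{Bk^2m^{d-2}}$. Each member of this set occurs with probability $2^{-D(n+j,d)}$. We have
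\[
D(n+j,d)\ge D(n,d)+jD(n,d-1)\ge D(n,d)+j\kappa m^{d-1}.
\]
Since $j\le cm$, we also have
\[
Bk^2m^{d-2}\le8Bc\,jm^{d-1}+2Bk_0^2m^{d-2}.
\]
We sum over $E$ and $j$, and use $8Bc+2c\le\kappa/10$. For large $m$ the probability is at most
\[
2^{-D(n,d)}\sum_{j\ge1}2^{-j\kappa m^{d-1}/2}\le2^{-D(n,d)-cm^{d-1}}.\qedhere
\]
\end{proof}

Next we show that this flat is almost always unique.

\begin{proposition}\label{uniq}
Let $E$ be a flat of codimension $a$ and let $Q\in R_d(E)$. Let $P$ be uniform in $R_d(V)$ subject to $P|_E=Q$. Then:
\begin{enumerate}
\item $X=S_V(P)-S_E(P)$ has mean $0$ and variance $\le N$.
\item The probability that $\bias_{E'}(P)\ge\theta$ for some flat $E'\ne E$ of codimension $a$ is at most $2^{-cm^{d-1}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\notin E$ and $x'\ne x$, some product of two affine functions vanishes on $E\cup\{x'\}$ and not at $x$. So the values of $P$ outside $E$ are uniform and pairwise independent. This gives (1).

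For (2), fix $E'$. Choose an affine function $\lambda$ which vanishes on $E$ but not identically on $E'$. Let $E''=E'\cap\{\lambda=1\}$. This is either $E'$ or a hyperplane in $E'$, so $\bias_{E'}(P)\ge\theta$ implies $\bias_{E''}(P)\ge2\theta-1>0$.

The distribution of $P$ is invariant under adding elements of $\lambda R_{d-1}(V)$. So the distribution of $P|_{E''}$ is invariant under adding elements of $R_{d-1}(E'')$. By Claim \ref{der}, and since $\dim E''\ge m/2$,
\[
\Pr[\bias_{E''}(P)\ge2\theta-1]\le2^{-\kappa m^{d-1}+O_{d,\theta}(m^{d-2})}.
\]
Summing over the at most $2^{2cm^{d-1}}$ flats $E'$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{asym}]
Put $G=G(m,a)$. The restriction of $P$ to a flat is uniform. The zero polynomial shows that $p_d(m-a,\theta-\gamma)\ge2^{-D(m-a,d)}$. So Proposition \ref{conc} and a union bound give
\begin{equation}\label{up}
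p_d(m,\theta2^{-a})\le\bigl(G+2^{-cm^{d-1}}\bigr)\,p_d(m-a,\theta-\gamma),
\end{equation}
and the same inequality with $p_d^*$ on both sides.

For a flat $E$ of codimension $a$, let $\Omega_E$ be the event that $E$ is the only flat of codimension $a$ on which $P$ has bias $\ge\theta$. These events are disjoint. We bound $\Pr[\Omega_E\text{ and }\bias(P)\ge\theta2^{-a}]$ from below by conditioning on $P|_E$, with $X$ as in Proposition \ref{uniq}.

\smallskip
\emph{Theorem \ref{main}.} The variable $X$ is an integer, is at most $N$, and has mean zero. So $\Pr[X\ge0]\ge1/(N+1)$. Together with Proposition \ref{uniq}(2) this gives
\begin{equation}\label{low}
p_d(m,\theta2^{-a})\ge\Bigl(\frac1{N+1}-2^{-cm^{d-1}}\Bigr)\,G\,p_d(m-a,\theta).
\end{equation}
By Claim \ref{left} we can choose $\gamma$, depending only on $d$ and $\theta$, so that $H_d((\theta-\gamma)2^{m-a})=H_d(\theta2^{m-a})$. By Theorem \ref{const}, both $p_d(m-a,\theta)$ and $p_d^*(m-a,\theta-\gamma)$ are then $2^{-H_d(\theta2^{m-a})+O(m)}$. The theorem follows from \eqref{up}, \eqref{low} and Remark \ref{basic}(4).

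\smallskip
\emph{Theorem \ref{asym}.} Choose $\gamma$ so that no polynomial of degree $\le d$ has bias in $[\theta-\gamma,\theta+\gamma]$. Then $p_d(m-a,\theta-\gamma)=p_d(m-a,\theta)$, and \eqref{up} is the required upper bound.

If $\bias_E(P)\ge\theta$, then $\bias_E(P)>\theta+\gamma$. In that case $\bias(P)\ge\theta2^{-a}$ unless $X<-\gamma2^{m-a}$. By Chebyshev's inequality the latter has conditional probability at most $\gamma^{-2}2^{2a-m}\le\gamma^{-2}N^{-1/2}$. Therefore
\[
p_d(m,\theta2^{-a})\ge\bigl(1-\gamma^{-2}N^{-1/2}-2^{-cm^{d-1}}\bigr)\,G\,p_d(m-a,\theta).\qedhere
\]
\end{proof}

\begin{remark}\label{fail}
The constant $c(d)$ cannot be replaced by $1/2$. Let $3\le a\le m/2$, and let $P$ be uniform among the polynomials of degree $\le d$ in the first $2a-2$ variables. Its values on $\mF_2^{2a-2}$ are $4$-wise independent. So its bias is symmetric, with second moment $4\cdot2^{-2a}$ and fourth moment at most three times the square of this. By the Paley--Zygmund inequality the bias is $\ge2^{-a}$ with probability at least $3/32$. Hence
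\[
p_d(m,2^{-a})\ge\tfrac3{32}\,2^{D(2a-2,d)-D(m,d)}.
\]
For $a\sim\alpha m$ the exponent is $-(1-(2\alpha)^d+o(1))m^d/d!$. When $\alpha$ is close to $1/2$ we have $1-(2\alpha)^d<(1-\alpha)^d$, so this exceeds the value in Theorem \ref{main}.
\end{remark}

\end{document}
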